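\documentclass{amsart}

\usepackage{fullpage}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{remark}{Remark}

\newcommand{\G}{\Gamma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\SL}{\operatorname{SL}_2}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sm}[4]{\left(\begin{smallmatrix} #1 & #2 \\ #3 & #4\end{smallmatrix}\right)}

\begin{document}

\title{A nontrivial bound for individual Kloosterman sums with arbitrary multiplier system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1965, Selberg studied the Kloosterman sums attached to an arbitrary multiplier system of real weight. Spectral theory gives cancellation in their averages over the modulus, but for a single sum with a general multiplier system only the trivial estimate has been available. In this paper, we prove for every unitary multiplier system on $\SL(\Z)$, of any weight and rank, that $|S(m,n;c)|\leq \frac56c$ for all large $c$, and that $|S(m,n;c)|\leq\frac23c$ if $m\neq n$. We exclude only the zero frequencies which come from the trivial character of a group $\G_0(N)$. In this generality, $\frac56$ cannot be replaced by any constant below $1/\sqrt2$. As corollaries, we obtain non-concentration results for Dedekind sums and for modular symbols with a single denominator.
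\end{abstract}

\maketitle

\section{Introduction and Statement of Results}\label{intro}

Among the most useful exponential sums in number theory is the Kloosterman sum, defined for integers $m,n$ and $c\geq1$ by
\begin{equation}\label{classical}
\sum_{\substack{a,d \bmod c\\ ad\equiv 1 \bmod c}} e\left(\frac{ma+nd}{c}\right),
\end{equation}
where $e(u):=e^{2\pi iu}$. It has $\varphi(c)$ terms of absolute value one. Kloosterman \cite{Klo} was the first to prove that these terms cancel, and Weil's theorem \cite{Weil} leads to the bound $O(c^{1/2+\varepsilon})$ for fixed $(m,n)\neq(0,0)$.

The pairs $(a,d)$ in \eqref{classical} are the diagonals of the matrices in $\SL(\Z)$ with lower left entry $c$. For modular forms of real weight, or on a noncongruence subgroup, each term is weighted by the value of a multiplier system at the corresponding matrix. Selberg \cite{Sel} showed that the resulting \emph{generalized Kloosterman sums} are governed, on average over $c$, by the spectrum of a Laplacian. Following Kuznetsov's work \cite{Kuz} on \eqref{classical}, Goldfeld and Sarnak \cite{GS} obtained an asymptotic formula for such averages with any multiplier system.

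Individual sums are another matter. The methods of Kloosterman and Weil need the multiplier to be given by congruences and residue symbols. A general multiplier depends on the entire continued fraction of $d/c$, and its sums are not known to have any multiplicative or algebro-geometric structure. As far as we know, it has remained open whether the trivial bound can be improved for every multiplier system, even by a constant factor and even for prime $c$.

Two well-studied questions are special cases. Vardi \cite{Var} observed that the sums $\sum_d e(r s(d,c))$, where $s(d,c)$ is the Dedekind sum and $r$ is real, are Kloosterman sums for a power of Dedekind's $\eta$-function. He deduced that $rs(d,c)$ is equidistributed modulo $1$ when $d$ and $c$ both vary (see also \cite{Bru, Mye}). Similarly, the study of modular symbols by Mazur and Rubin \cite{MR} leads to the conjecture that the symbols with one large denominator are equidistributed modulo a non-Eisenstein prime. Lee and Sun \cite{LS}, and Constantinescu and Nordentoft \cite{CN}, proved versions of this conjecture on average over the denominator.

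Here we bound the individual sums. To state our results, we introduce some notation. Let $V$ be a finite-dimensional Hilbert space, and let $\rho:\SL(\Z)\to U(V)$ be a multiplier system of weight $k\in\R$ (see Section \ref{sec_mult}). If $k\in2\Z$, then $\rho$ is a representation, and we let $V_0$ be the space of vectors which are fixed by $\G_0(N)$ for some $N$. If $k\notin2\Z$, we let $V_0:=\{0\}$. Put $T:=\sm1101$. We call a pair $(m,\xi)\in\R\times V$ \emph{admissible} if
\[
|\xi|=1,\qquad \rho(T)\xi=e(m)\xi,\qquad\text{and}\qquad \xi\perp V_0\ \text{ in case } m=0 .
\]
For two such pairs $(m,\xi)$ and $(n,\xi')$, we define
\begin{equation}\label{def_S}
S(m,n;c):=\sideset{}{^*}\sum_{d\bmod c}\left\langle\rho(\gamma)^{-1}\xi,\xi'\right\rangle e\left(\frac{ma+nd}{c}\right).
\end{equation}
Here and throughout, a starred sum runs over the $d$ coprime to $c$, and $\gamma=\sm abcd$ is any matrix in $\SL(\Z)$ with bottom row $(c,d)$. The trivial bound is $|S(m,n;c)|\leq\varphi(c)$.

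\begin{theorem}\label{thm_main}
Let $\rho$ be any unitary multiplier system on $\SL(\Z)$, and let $(m,\xi)$ and $(n,\xi')$ be admissible. Then for all sufficiently large $c$, we have that
\[
|S(m,n;c)|\leq\tfrac56\,c .
\]
Moreover, if $m\neq n$, then $|S(m,n;c)|\leq\frac23\,c$ for all sufficiently large $c$.
\end{theorem}

The condition involving $V_0$ cannot be dropped. Indeed, if $\xi=\xi'$ is fixed by $\G_0(N)$, then $S(0,0;c)=\varphi(c)$ whenever $N\mid c$.

Theorem \ref{thm_main} follows from a bound for the whole matrix of Kloosterman sums to the modulus $c$. The sums \eqref{def_S} do not change when $k$ is shifted by an even integer, so we may assume that $|k|\leq1$. Let $\mathcal F$ be the space of smooth functions $f:\R\to V$ with $f(x+1)=\rho(T)f(x)$, with the norm $\|f\|^2:=\int_0^1|f(x)|^2dx$. Let $\mathcal F_0$ be the subspace on which $\int_0^1\langle f(x),v\rangle\,dx=0$ for all $v\in V_0$. We define
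\begin{equation}\label{def_K}
K_c(f,g):=\frac{e^{-\pi ik/2}}{c}\sideset{}{^*}\sum_{d\bmod c}\left\langle\rho(\gamma)^{-1}f\left(\frac ac\right),\,g\left(-\frac dc\right)\right\rangle ,
\end{equation}
which is a Hermitian form on $\mathcal F$ by Lemma \ref{lem_herm}. We also set
\[
b_-(k):=\frac{1}{2\cos\frac{\pi k}{6}},\qquad b_+(k):=\frac{1}{2\cos\left(\frac\pi3-\frac{\pi|k|}{6}\right)} .
\]

\begin{theorem}\label{thm_form}
Let $|k|\leq1$, and let $f\in\mathcal F$ satisfy $\|f\|=1$. Then the following hold as $c\to\infty$.

\smallskip
\noindent\textnormal{(i)} We have that
\[
-b_-(k)-o(1)\leq K_c(f,f)\leq b_+(k)+o(1).
\]
\textnormal{(ii)} If $f\in\mathcal F_0$, we also have that
\[
K_c(f,f)\leq0.829+o(1).
\]
\end{theorem}

Part (i) is elementary. Since $b_+(0)=1$, its upper bound is useless in weight zero, which is the weight relevant to modular symbols. Part (ii) uses the bound of Kim and Sarnak toward Selberg's eigenvalue conjecture.

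To isolate one modulus $c$, we restrict $\rho$ to $\G_0(c)$, where $c$ is the smallest modulus which occurs. A Poincar\'e series on this group whose seed is supported above the height $1/(2c)$ detects no other modulus. A large value of $K_c(f,f)$ would then produce a small eigenvalue of the Laplacian whose eigenfunction does not come from a bounded level, and we show that such eigenvalues do not exist.

Scalar multiplier systems on subgroups are covered by induction.

\begin{corollary}\label{cor_sub}
Let $\G\subseteq\SL(\Z)$ be a subgroup of finite index containing $-I$ and $T$. Let $\chi$ be a scalar unitary multiplier system of weight $k$ on $\G$, and suppose that $\chi(T)=e(m)=e(n)$. If $k\in2\Z$ and $mn=0$, assume that $\chi$ is nontrivial on $\G\cap\G_0(N)$ for every $N$. Then the sums
\[
S_\chi(m,n;c):=\sideset{}{^*}\sum_{\substack{d\bmod c\\ \gamma\in\G}}\overline{\chi(\gamma)}\,e\left(\frac{ma+nd}{c}\right)
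\]
satisfy the bounds of Theorem \ref{thm_main}.
\end{corollary}

For the two questions mentioned above, we obtain the following.

\begin{corollary}\label{cor_app}
\ \\
\textnormal{(i)} For every real $r\neq0$ and all sufficiently large $c$, we have that
\[
\Big|\sideset{}{^*}\sum_{d\bmod c}e\big(r\,s(d,c)\big)\Big|\leq\tfrac56\,c .
\]
\textnormal{(ii)} Let $\ell$ be a prime, and let $\kappa:H_1(X_0(N),\Z)\to\Z/\ell\Z$ be a nonzero homomorphism. For every sufficiently large multiple $c$ of $N$ and every $t\in\Z/\ell\Z$, we have that
\[
\#\left\{a\in(\Z/c\Z)^\times\ :\ \kappa\big(\{\infty,a/c\}\big)\neq t\right\}\geq\left(1-\frac1\ell\right)\left(\varphi(c)-\frac56\,c\right).
\]
\end{corollary}

For instance, on $X_0(11)$ with $\ell=2$ and $c$ a large power of $11$, each parity is taken by at least $1/24$ of the symbols $\{\infty,a/c\}$.

\begin{remark}
Theorem \ref{thm_main} improves on the trivial bound when $\varphi(c)>\frac56c$, or when $\varphi(c)>\frac23c$ and $m\neq n$. This includes all large prime moduli, but no even ones. For multiplier systems with no congruence constituent one expects the stronger bound $o(c)$, which would give equidistribution in Corollary \ref{cor_app}. We do not prove this.
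\end{remark}

For the full class of multiplier systems, however, only the value of the constant can be improved, as the next example shows.

\medskip
\noindent{\bf Example.} Let $\rho$ be the multiplier system of weight $1/2$ of the pair $(\theta_0,\theta_1)$, where $\theta_j(z):=\sum_{u\equiv j\bmod2}e(u^2z/4)$. Let $\xi=\xi'$ be the first basis vector, so that $(0,\xi)$ is admissible. The transformation law of $\theta_0$ gives
\[
\langle\rho(\gamma)\xi,\xi\rangle=\frac1{\sqrt{2ic}}\sum_{u\bmod c}e\left(\frac{au^2}{c}\right).
\]
If $c$ is an odd square, then this Gauss sum equals $\sqrt c$, and so $|S(0,0;c)|=\varphi(c)/\sqrt2$. Taking $c=p^2$ for large primes $p$, we see that the best constant in the first bound of Theorem \ref{thm_main} lies between $1/\sqrt2=0.707\ldots$ and $5/6$.

\section{Preliminaries for Theorem \ref{thm_main} and Theorem \ref{thm_form}}

In this section we fix our conventions, and recall the results of Roelcke \cite{Roe}, Fay \cite{Fay}, and Kim and Sarnak \cite{KS} that we need. We write $z=x+iy$ for a point of the upper half-plane $\HH$, and $d\mu:=y^{-2}dx\,dy$. Inner products are linear in the first variable. In Sections 2 through 5 we assume that $|k|\leq1$.

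\subsection{Multiplier systems}\label{sec_mult}

For $F:\HH\to V$ and $\gamma=\sm abcd\in\SL(\Z)$, let
\[
(F|\gamma)(z):=e^{-ik\arg(cz+d)}\rho(\gamma)^{-1}F(\gamma z),\qquad -\pi<\arg\leq\pi .
\]
The map $\rho$ is a \emph{multiplier system of weight $k$} if this defines a right action of $\SL(\Z)$ in which $-I$ acts trivially. In that case $\rho(T\gamma)=\rho(T)\rho(\gamma)$ and $\rho(\gamma T)=\rho(\gamma)\rho(T)$. Hence the terms of \eqref{def_S} and \eqref{def_K} depend only on $d$ modulo $c$.

\begin{lemma}\label{lem_herm}
The form $K_c$ is Hermitian.
\end{lemma}

\begin{proof}
The map $\gamma\mapsto\gamma':=-\gamma^{-1}=\sm{-d}{b}{c}{-a}$ permutes the terms of \eqref{def_K}. We have that $\gamma'\gamma=-I$, and that $c\gamma z-a=-1/(cz+d)$ has argument $\pi-\arg(cz+d)$. Therefore $\rho(\gamma')=e^{-\pi ik}\rho(\gamma)^{-1}$. The term of $cK_c(g,f)$ indexed by $\gamma'$ is thus
\[
e^{\pi ik/2}\left\langle\rho(\gamma)g(-d/c),f(a/c)\right\rangle,
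\]
which is the conjugate of the term of $cK_c(f,g)$ indexed by $\gamma$.
\end{proof}

\subsection{Work of Roelcke and Fay on the Laplacian of real weight}

The operator
\[
\Delta_k:=-y^2\left(\frac{\partial^2}{\partial x^2}+\frac{\partial^2}{\partial y^2}\right)+iky\frac{\partial}{\partial x}
\]
commutes with the action above. For a subgroup $\G$ of finite index, let $L^2(\G,\rho)$ be the space of $F:\HH\to V$ which satisfy $F|\gamma=F$ for all $\gamma\in\G$, and for which $\int_{\G\backslash\HH}|F|^2d\mu$ is finite. We use the following standard facts.

\begin{lemma}[Roelcke \cite{Roe}]\label{lem_spec}
The spectrum of $\Delta_k$ on $L^2(\G,\rho)$ is bounded below by $\frac{|k|}{2}\big(1-\frac{|k|}{2}\big)$. Below $\frac14$, it consists of finitely many eigenvalues $s(1-s)$, with $\frac12<s\leq1-\frac{|k|}{2}$, each of finite multiplicity. An eigenfunction $F$ for such an eigenvalue satisfies $(F|\gamma)(z)=O(y^{1-s})$ as $y\to\infty$, for every $\gamma\in\SL(\Z)$. The eigenvalue $0$ can occur only if $k=0$, and its eigenfunctions are constant.
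\end{lemma}

We also need the mean value property of eigenfunctions. For $r>0$, let $(A_rF)(z)$ be the average of $F$ over the hyperbolic circle of radius $r$ about $z$, and define
\begin{equation}\label{def_omega}
\omega_{s,k}(r):=\left(\cosh\tfrac r2\right)^{2s-2}\,{}_2F_1\left(1-s-\tfrac k2,\,1-s+\tfrac k2;\,1;\,\tanh^2\tfrac r2\right).
\end{equation}

\begin{lemma}[see Fay \cite{Fay}]\label{lem_mean}
There is a function $u_k:\HH\times\HH\to\C$ of absolute value one with the following property. If $\Delta_kF=s(1-s)F$ on $\HH$, then the average of $u_k(z,w)F(w)$ over the points $w$ at distance $r$ from $z$ equals $\omega_{s,k}(r)F(z)$. Moreover, $u_0=1$.
\end{lemma}

If $\frac12<s\leq1-\frac{|k|}2$, then the hypergeometric series in \eqref{def_omega} has nonnegative terms, so that
\begin{equation}\label{omega_lower}
\omega_{s,k}(r)\geq e^{-(1-s)r}.
\end{equation}

\subsection{Work of Kim and Sarnak on congruence subgroups}

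\begin{theorem}[Kim and Sarnak \cite{KS}]\label{thm_KS}
For every $c\geq1$, the spectrum of $\Delta_0$ on the orthogonal complement of the constants in $L^2(\G(c)\backslash\HH)$ is bounded below by $\frac14-\left(\frac7{64}\right)^2$.
\end{theorem}

In weight zero, the operator $A_r$ is the function of $\Delta_0$ given by $\omega_{s,0}(r)$. On the spectrum in Theorem \ref{thm_KS}, this function is bounded in absolute value by its value at $s=\frac{39}{64}$. There the hypergeometric series in \eqref{def_omega} converges at $1$. Hence there is an absolute constant $C$ such that
\begin{equation}\label{Ar_bound}
\|A_r\|\leq Ce^{-25r/64}
\end{equation}
on the orthogonal complement of the constants in $L^2(\G(c)\backslash\HH)$.

Finally, we record the well-known fact that congruence representations of bounded dimension have bounded level.

\begin{lemma}\label{lem_level}
For every $D$ there is an $N$ such that, for all $c$, every representation $\sigma$ of $\SL(\Z)/\G(c)$ of dimension at most $D$ is trivial on $\G(N)$.
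\end{lemma}

\begin{proof}
Modulo $c$, the matrix $T$ is conjugate to $T^{u^2}$ for every unit $u$. So if $\sigma(T)$ has an eigenvalue of order $q$, then the number of squares in $(\Z/q\Z)^\times$ is at most $D$. This bounds $q$, and so $\sigma(T)^N=1$ for some $N$ depending only on $D$. The kernel of $\sigma$ is then a congruence subgroup which contains all conjugates of $T^N$. By Wohlfahrt's theorem \cite{Woh}, it contains $\G(N)$.
\end{proof}

\section{Small eigenvalues in the congruence tower}\label{sec_tower}

For the rest of the paper, we fix
\begin{equation}\label{def_alpha}
\alpha:=0.195,\qquad\lambda:=\alpha(1-\alpha)=0.156975,
\end{equation}
and note that $2\alpha<\frac{25}{64}$. The multiplier system $\rho$ may have very small eigenvalues of its own. We show that passing to the groups $\G(c)$ adds only finitely many more below $\lambda$.

\begin{proposition}\label{prop_tower}
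There is an $N$, depending only on $\dim V$, with the following property. For every $c$, each eigenfunction of $\Delta_k$ in $L^2(\G(c),\rho)$ with eigenvalue at most $\lambda$ lies in $L^2(\G(N),\rho)$.
\end{proposition}

Statements of this kind, with $5/36$ in place of $\lambda$, go back to Sarnak and Xue \cite{SX} and Gamburd \cite{Gam}. We obtain a slightly better constant by multiplying the eigenfunction by its adjoint, which removes $\rho$. This is in the spirit of Selberg's use of Rankin's method for noncongruence subgroups \cite{Sel}.

\begin{proof}
Consider the eigenspace for an eigenvalue $s(1-s)\leq\lambda$, so that $1-\alpha\leq s\leq1-\frac{|k|}{2}$. The finite group $\SL(\Z)/\G(c)$ acts unitarily on this space. By Lemma \ref{lem_level}, it suffices to bound the dimension $D$ of an irreducible subspace.

An orthonormal basis of such a subspace forms a nonzero eigenfunction $\Phi:\HH\to V\otimes\C^D$ which satisfies
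\[
\Phi(\gamma z)=j_\gamma(z)\big(\rho(\gamma)\otimes\sigma(\gamma)\big)\Phi(z)\qquad(\gamma\in\SL(\Z)).
\]
Here $|j_\gamma(z)|=1$, and $\sigma$ is an irreducible unitary representation of $\SL(\Z)/\G(c)$. Let $\Phi_1,\dots,\Phi_n:\HH\to\C^D$ be the components of $\Phi$ in an orthonormal basis of $V$, where $n=\dim V$. We define the positive semidefinite $D\times D$ matrix
\[
M(z):=\sum_{i=1}^n\Phi_i(z)\Phi_i(z)^* .
\]
Since $\rho$ is unitary, we have that $M(\gamma z)=\sigma(\gamma)M(z)\sigma(\gamma)^{-1}$. In particular, the entries of $M$ are functions on $\G(c)\backslash\HH$.

Write $\mathbf E$ for the mean value over $\G(c)\backslash\HH$. Since $s>\frac34$, the growth bound in Lemma \ref{lem_spec} shows that $\mathbf E|\Phi|^4$ is finite. We also have that $\tr M=|\Phi|^2$ and $\tr M^2\leq|\Phi|^4$. Thus the entries of $M$ are square-integrable.

By the Cauchy--Schwarz inequality,
\[
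|\langle\Phi(w),\Phi(z)\rangle|^2\leq n\sum_{i,j}|\langle\Phi_i(w),\Phi_j(z)\rangle|^2=n\tr\big(M(w)M(z)\big).
\]
By Lemma \ref{lem_mean}, the number $\omega_{s,k}(r)|\Phi(z)|^2$ is at most the average of $|\langle\Phi(w),\Phi(z)\rangle|$ over the $w$ at distance $r$ from $z$. Squaring this inequality and using \eqref{omega_lower}, we find that
\begin{equation}\label{tower1}
e^{-2\alpha r}\,\mathbf E|\Phi|^4\leq n\,\mathbf E\tr\big((A_rM)M\big).
\end{equation}

The constant matrix $\mathbf EM$ commutes with $\sigma$, so it is $D^{-1}\mathbf E|\Phi|^2$ times the identity. Its contribution to $\mathbf E\tr((A_rM)M)$ is therefore $D^{-1}(\mathbf E|\Phi|^2)^2\leq D^{-1}\mathbf E|\Phi|^4$. We apply \eqref{Ar_bound} to the entries of $M-\mathbf EM$, and divide \eqref{tower1} by $\mathbf E|\Phi|^4$. This gives
\[
e^{-2\alpha r}\leq n\left(\frac1D+Ce^{-25r/64}\right)\qquad(r>0).
\]
Since $2\alpha<\frac{25}{64}$, we may choose $r$, depending only on $n$, such that $nCe^{-25r/64}\leq\frac12e^{-2\alpha r}$. Then $D\leq2ne^{2\alpha r}$.
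\end{proof}

\section{Poincar\'e series for a single modulus}\label{sec_poincare}

Throughout this section we fix $f\in\mathcal F$ with $\|f\|=1$. Implied constants may depend on $\rho$, on $f$ and on the test functions, but not on $c$.

\subsection{The inner product formula}

By a \emph{test function} we mean a smooth function $\psi:\HH\to\C$ with $\psi(w+1)=\psi(w)$, supported in a strip $y_0\leq\im w\leq y_1$ with $y_0>\frac12$. For $c\geq1$, the function $\Psi(z):=\psi(cz)f(x)$ is invariant under the action of $\G_\infty:=\{\pm T^j\}$. We define
\[
P_\psi:=\sum_{\gamma\in\G_\infty\backslash\G_0(c)}\Psi|\gamma .
\]
This is a smooth element of $L^2(\G_0(c),\rho)$ with compact support modulo $\G_0(c)$. For two test functions $\psi$ and $\phi$, we put
\begin{align*}
\mathcal A(\psi,\phi)&:=\int_{0\leq\re w\leq1}\psi(w)\overline{\phi(w)}\,d\mu(w),\\
\mathcal B(\psi,\phi)&:=\int_{\HH}\psi(-1/w)\overline{\phi(w)}\,e^{-ik\vartheta}\,d\mu(w),\qquad \vartheta:=\arg w-\tfrac\pi2 .
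\end{align*}
The second integrand has compact support in $\HH$.

\begin{lemma}\label{lem_inner}
In $L^2(\G_0(c),\rho)$, we have that
\[
\langle P_\psi,P_\phi\rangle=c\,\big(\mathcal A(\psi,\phi)+K_c(f,f)\,\mathcal B(\psi,\phi)\big)+O(1).
\]
\end{lemma}

\begin{proof}
Unfolding $P_\phi$ gives
\[
\langle P_\psi,P_\phi\rangle=\sum_{\gamma\in\G_\infty\backslash\G_0(c)}\ \int_{0\leq x\leq1}\big\langle(\Psi|\gamma)(z),\phi(cz)f(x)\big\rangle\,d\mu(z).
\]
For the identity coset, we substitute $w=cz$ and split the range $0\leq\re w\leq c$ into unit intervals. The result is $\mathcal A(\psi,\phi)\sum_{j\bmod c}|f(j/c)|^2+O(1)$, which equals $c\,\mathcal A(\psi,\phi)+O(1)$.

Every other coset has a representative with lower left entry $lc$, where $l\geq1$. For such a matrix,
\[
\im(cz)\,\im(c\gamma z)\leq l^{-2}.
\]
Both factors exceed $\frac12$ on the support of the integrand, so only $l=1$ contributes.

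For $l=1$, we group the cosets according to $d$ modulo $c$, which extends each integral to all of $\HH$. We then substitute $w=cz+d$, so that $c\gamma z=a-1/w$. Since $\psi$ and $\phi$ are periodic, these cosets contribute
\[
\sideset{}{^*}\sum_{d\bmod c}\int_\HH\psi(-1/w)\overline{\phi(w)}\,e^{-ik\arg w}\left\langle\rho(\gamma)^{-1}f\Big(\frac{a-\re(1/w)}{c}\Big),f\Big(\frac{\re w-d}{c}\Big)\right\rangle d\mu(w).
\]
Here $w$ lies in a fixed compact set, and $|f'|$ is bounded. Replacing the two arguments of $f$ by $a/c$ and $-d/c$ therefore changes each term by $O(1/c)$. By \eqref{def_K}, what remains is $cK_c(f,f)\mathcal B(\psi,\phi)$.
\end{proof}

Now let $h$ be a real test function which depends only on the imaginary part. We define
\begin{equation}\label{def_I}
I_k(y):=\int_\R h\left(\frac{y}{x^2+y^2}\right)\cos\left(k\arctan\frac xy\right)dx,
\end{equation}
which vanishes for $y\geq2$, and
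\begin{equation}\label{def_Q}
Q_0(h):=\int_0^\infty\left(h'(y)^2-\lambda\frac{h(y)^2}{y^2}\right)dy,\qquad
Q_1(h):=\int_0^\infty h''(y)I_k(y)\,dy+\lambda\,\mathcal B(h,h).
\end{equation}

\begin{lemma}\label{lem_energy}
We have that
\[
\langle P_h,(\Delta_k-\lambda)P_h\rangle=c\,\big(Q_0(h)-K_c(f,f)\,Q_1(h)\big)+O(1).
\]
\end{lemma}

\begin{proof}
Let $\phi(y):=-y^2h''(y)-\lambda h(y)$. Then
\[
(\Delta_k-\lambda)\big(h(cy)f(x)\big)=\phi(cy)f(x)+h(cy)\big(-y^2f''(x)+ikyf'(x)\big).
\]
The last term is $O(1/c)$, and it is supported where $h(cy)\neq0$. Repeating the proof of Lemma \ref{lem_inner} with absolute values shows that it contributes $O(1)$. For the first term we apply Lemma \ref{lem_inner}, noting that $\mathcal A(h,\phi)=Q_0(h)$ and $\mathcal B(h,\phi)=-Q_1(h)$.
\end{proof}

\subsection{Removing the small eigenvalues}

\begin{lemma}\label{lem_positive}
If $f\in\mathcal F_0$, then $\langle P_h,(\Delta_k-\lambda)P_h\rangle\geq-o(c)$ as $c\to\infty$.
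\end{lemma}

\begin{proof}
Let $\Pi$ be the orthogonal projection of $L^2(\G_0(c),\rho)$ onto the span of the eigenfunctions with eigenvalue at most $\lambda$. Since $\Delta_k\geq0$, the inner product in question is at least $-\lambda\|\Pi P_h\|^2$. We must show that $\|\Pi P_h\|^2=o(c)$. For $F\in L^2(\G_0(c),\rho)$, unfolding gives
\begin{equation}\label{unfoldF}
\langle P_h,F\rangle=c\int_0^\infty h(y)\,J_F\left(\frac yc\right)\frac{dy}{y^2},\qquad J_F(y):=\int_0^1\langle f(x),F(x+iy)\rangle\,dx .
\end{equation}

If $F$ has eigenvalue $0$, then $k=0$ and $F$ is a constant vector fixed by $\G_0(c)$. Thus $F\in V_0$, and $J_F=0$ because $f\in\mathcal F_0$.

Let $\mathcal E$ be the span of the eigenfunctions with eigenvalue in $(0,\lambda]$, taken over all of the spaces $L^2(\G_0(c),\rho)$ together. By Proposition \ref{prop_tower} and Lemma \ref{lem_spec}, the space $\mathcal E$ is finite-dimensional. We give it the norm $(\mathbf E|F|^2)^{1/2}$, which does not depend on the level at which the mean value is computed.

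Suppose first that $f$ is a finite sum of functions $e(mx)\xi$ with $\rho(T)\xi=e(m)\xi$. Let $F\in\mathcal E$ be an eigenfunction with eigenvalue $s(1-s)$. Its Fourier coefficient $a(y)$ at the frequency $m$ satisfies
\[
-y^2a''+\big(4\pi^2m^2y^2-2\pi kmy\big)a=s(1-s)a .
\]
This equation has a regular singular point at $y=0$, with positive exponents $s$ and $1-s$. Hence $J_F(y)\to0$ as $y\to0$. By \eqref{unfoldF}, we have that $\langle P_h,F\rangle=o(c)$, uniformly for $\G_0(c)$-invariant $F$ in the unit ball of $\mathcal E$. The area of $\G_0(c)\backslash\HH$ is at least $c$, so a unit vector of $\mathcal E$ which is $\G_0(c)$-invariant has squared norm at least $c$ in $L^2(\G_0(c),\rho)$. Since $\dim\mathcal E$ is finite, we conclude that $\|\Pi P_h\|^2=o(c)$.

A general $f\in\mathcal F_0$ is the uniform limit of the partial sums of its Fourier series, and these lie in $\mathcal F_0$. By the proof of Lemma \ref{lem_inner} with absolute values, changing $f$ uniformly by at most $\varepsilon$ changes $P_h$ by $O(\varepsilon\sqrt c)$ in norm, with a constant depending only on $h$. The general case follows.
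\end{proof}

\section{Bounds for the Kloosterman forms $K_c$}\label{sec_proofs}

\subsection{Proof of Theorem \ref{thm_form} (i)}

\begin{proof}
The map $R(w):=-1/w-1$ is a rotation of order $3$ about the point $w_0:=e^{2\pi i/3}$. Let $\epsilon$ be any cube root of unity. We choose a nonzero smooth function $\psi_0$, supported in a small hyperbolic disc about $w_0$, such that $\psi_0(Rw)=\epsilon\,\psi_0(w)$. For example, one may take a radial bump function times a power of $(w-w_0)/(w-\overline{w_0})$. Let $\psi(w):=\sum_{j\in\Z}\psi_0(w+j)$, normalized so that $\mathcal A(\psi,\psi)=1$.

The map $w\mapsto-1/w$ interchanges $w_0$ and $w_0+1$, and it sends every other point $w_0+j$ to a point of height less than $\frac12$. So only the discs about $w_0$ and $w_0+1$ contribute to $\mathcal B(\psi,\psi)$. On the first disc we have that $\psi(-1/w)=\epsilon\,\psi(w)$, and $\vartheta$ is close to $\frac\pi6$. The substitution $w\mapsto-1/w$ shows that the second disc contributes the complex conjugate of the first. Thus, as the radius of the discs tends to $0$,
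\[
\mathcal B(\psi,\psi)\longrightarrow2\re\big(\epsilon\,e^{-\pi ik/6}\big).
\]

The numbers $K_c(f,f)$ are real and bounded. Since $\langle P_\psi,P_\psi\rangle\geq0$, Lemma \ref{lem_inner} gives
\[
1+2\re\big(\epsilon\,e^{-\pi ik/6}\big)K_c(f,f)\geq-o(1).
\]
Taking $\epsilon=1$ gives the lower bound. For one of the other two cube roots of unity, the real part equals $-\cos\big(\frac\pi3-\frac{\pi|k|}{6}\big)$, and this gives the upper bound.
\end{proof}

\subsection{Proof of Theorem \ref{thm_form} (ii)}

It remains to choose the function $h$ in Lemma \ref{lem_energy}.

\begin{lemma}\label{lem_h}
If $|k|\leq0.24$, then there is a real test function $h$, depending only on the imaginary part, such that $Q_0(h)<0.723$ and $Q_1(h)>0.8728$.
\end{lemma}

We first use the lemma to complete the proof of the theorem.

\begin{proof}[Proof of Theorem \ref{thm_form} \textnormal{(ii)}]
If $|k|\geq0.24$, then $b_+(k)\leq b_+(0.24)<0.827$, and the claim follows from part (i). If $|k|\leq0.24$, we take $h$ as in Lemma \ref{lem_h}. Lemmas \ref{lem_energy} and \ref{lem_positive} give $Q_0(h)-K_c(f,f)Q_1(h)\geq-o(1)$. The claim follows because $0.723/0.8728<0.829$.
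\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_h}]
Consider the continuous function
\[
h(y):=\begin{cases}
0, & y\leq\frac12,\\
y-\frac12, & \frac12\leq y\leq1,\\
\frac45y-\frac3{10}, & 1\leq y\leq\frac32,\\
\frac25y+\frac3{10}, & \frac32\leq y\leq2,\\
\frac{11}{10}\left(\frac y2\right)^\alpha, & y\geq2 .
\end{cases}
\]
The expressions \eqref{def_Q} make sense for this $h$ if we read $h''$ as a measure. We approximate $h$ by test functions by translating it slightly to the right, mollifying it, and multiplying by a cutoff $\chi(y/Y)$ with $Y$ large. Since $\alpha<\frac12$, the approximations converge in the norm $\left(\int(h'^2+h^2/y^2)\,dy\right)^{1/2}$, so their values of $Q_0$ converge. On $(0,3)$ they converge uniformly, and their second derivatives converge weakly as measures of bounded mass. Hence their values of $Q_1$ converge as well. It therefore suffices to prove the two inequalities for $h$ itself. The numerical values that we use are listed in the Appendix.

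\medskip
\noindent\emph{The value of $Q_0$.} We have that $\int_{1/2}^2h'^2\,dy=\frac9{10}$ and
\[
N_0:=\int_{1/2}^2\frac{h^2}{y^2}\,dy=\frac{239}{200}-\log2-\frac{12}{25}\log\frac32+\frac6{25}\log\frac43 .
\]
Since $\alpha^2-\lambda=-\alpha(1-2\alpha)$, the range $y\geq2$ contributes $-\frac12\alpha h(2)^2=-\frac{121}{200}\alpha$. Hence
\[
Q_0(h)=\tfrac9{10}-\lambda N_0-\tfrac{121}{200}\alpha=0.7229\ldots<0.723 .
\]

\medskip
\noindent\emph{The first term of $Q_1$.} On $(0,2)$, the measure $h''$ has masses $1$, $-\frac15$ and $-\frac25$ at the points $\frac12$, $1$ and $\frac32$. So the first term of $Q_1(h)$ is
\[
L_k:=I_k\left(\tfrac12\right)-\tfrac15I_k(1)-\tfrac25I_k\left(\tfrac32\right).
\]
Define $G(u):=2\vartheta-\sin2\vartheta$ if $u=\cos^2\vartheta$ with $0\leq\vartheta<\frac\pi2$, and $G(u):=0$ if $u\geq1$. The substitution $x=y\tan\vartheta$ gives
\[
\int_\R\max\left(\frac{y}{x^2+y^2}-b,\,0\right)dx=G(by)\qquad(b>0).
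\]
Thus $I_0(y)=G(\frac y2)-\frac15G(y)-\frac25G(\frac{3y}2)$ for $y\geq\frac12$, and so
\[
L_0=G\left(\tfrac14\right)-\tfrac25G\left(\tfrac12\right)-\tfrac45G\left(\tfrac34\right)>0.85511 .
\]

For general $k$, we have that $I_k\leq I_0$, because $h\geq0$. To bound $I_k(\frac12)$ from below, we use the inequalities $h(y)\leq y-\frac12$ for $y\geq\frac12$, $1-\cos k\vartheta\leq\frac12k^2\vartheta^2$, and $\sec^2\vartheta\geq1+\vartheta^2+\frac23\vartheta^4$. They give
\[
I_0\left(\tfrac12\right)-I_k\left(\tfrac12\right)\leq\frac{k^2}2\int_0^{\pi/3}\left(2-\tfrac12\sec^2\vartheta\right)\vartheta^2\,d\vartheta\leq\frac{k^2}{2}\,N_1,
\]
where $N_1:=\frac12\left(\frac\pi3\right)^3-\frac1{10}\left(\frac\pi3\right)^5-\frac1{21}\left(\frac\pi3\right)^7$. For $|k|\leq0.24$, it follows that
\begin{equation}\label{Lk}
L_k>0.85511-0.01102=0.84409 .
\end{equation}

\medskip
\noindent\emph{The second term of $Q_1$.} Put $y=\im w$ and $y'=\im(-1/w)$. Then $yy'=\cos^2\vartheta$ and $d\mu=\sec^2\vartheta\,d\vartheta\,dy/y$. On the support of $h(y)h(y')$, both $y$ and $y'$ lie in $[\frac12,2]$, one of them is at most $1$, and $|\vartheta|\leq\frac\pi3$. Moreover, $h(y)\geq\frac{11}{15}(y-\frac12)$ on $[\frac12,2]$. Therefore
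\[
\mathcal B(h,h)\geq\tfrac{11}{15}\cos\left(\tfrac{\pi k}3\right)N_2,\qquad
N_2:=\int_{-\pi/3}^{\pi/3}\sec^2\vartheta\int_{1/2}^{2\cos^2\vartheta}\left(y-\frac12\right)\left(\frac{\cos^2\vartheta}{y}-\frac12\right)\frac{dy}y\,d\vartheta .
\]
With $u=\cos^2\vartheta$, the inner integral equals $(u+\frac14)\log(4u)-2u+\frac12$. Integrating by parts, we find that
\[
N_2=2v+2\sqrt3-\frac{5\pi}3,\qquad v:=\int_0^{\pi/3}\log(4\cos^2\vartheta)\,d\vartheta .
\]
Here $v=1.01494\ldots$ is the volume of the regular ideal hyperbolic tetrahedron. For $|k|\leq0.24$, we obtain $\lambda\,\mathcal B(h,h)>0.02876$. Together with \eqref{Lk}, this gives $Q_1(h)>0.8728$.
\end{proof}

\subsection{Proof of Theorem \ref{thm_main}}

\begin{proof}
We may assume that $|k|\leq1$. Let $f(x):=e(mx)\xi$ and $g(x):=e(nx)\xi'$. These are unit vectors in $\mathcal F$, and
\[
|S(m,n;c)|=c\,|K_c(f,g)| .
\]

We check that $f\in\mathcal F_0$. If $m=0$, this is part of admissibility. If $m$ is a nonzero integer, then $f$ has mean value zero. If $m\notin\Z$, then $\xi\perp V_0$ because $\rho(T)$ fixes $V_0$ pointwise. The same applies to $g$. Likewise, if $m\neq n$, then $f\perp g$, since either $m-n$ is a nonzero integer or $\xi\perp\xi'$.

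The restrictions of the forms $K_c$ to the span of $f$ and $g$ form a bounded sequence. Let $K$ be any limit point of this sequence. By Theorem \ref{thm_form}, the eigenvalues of $K$ lie in $[-b_-(k),\beta]$, where $\beta:=\min(b_+(k),0.829)$. Since $b_-(k)\leq1/\sqrt3$, we have that
\[
|K(f,g)|\leq0.829<\tfrac56 .
\]
This proves the first bound.

If $f\perp g$, we may subtract a multiple of the inner product from $K$ without changing $K(f,g)$. This gives
\[
|K(f,g)|\leq\tfrac12\big(\beta+b_-(k)\big).
\]
For $|k|\leq0.24$, we have that $\beta+b_-(k)\leq0.829+0.504<\frac43$. The function $b_+(k)+b_-(k)$ is decreasing for $0\leq k\leq1$, so for $|k|\geq0.24$ we have that $\beta+b_-(k)\leq0.827+0.504<\frac43$. In both cases $|K(f,g)|\leq0.6665<\frac23$, which proves the second bound.
\end{proof}

\section{Corollaries}\label{sec_cor}

\begin{proof}[Proof of Corollary \ref{cor_sub}]
Let $\rho$ be the multiplier system on $\SL(\Z)$ induced from $\chi$, and let $\xi=\xi'$ be the unit vector which belongs to the identity coset. Then $\rho(\gamma)\xi=\chi(\gamma)\xi$ for $\gamma\in\G$, and $\rho(\gamma)\xi\perp\xi$ for $\gamma\notin\G$. Hence $S(m,n;c)=S_\chi(m,n;c)$.

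It remains to check that $\xi\perp V_0$ when $k\in2\Z$ and $mn=0$. Let $v$ be fixed by $\G_0(N)$, and choose $\gamma\in\G\cap\G_0(N)$ with $\chi(\gamma)\neq1$. Then
\[
\langle\xi,v\rangle=\langle\rho(\gamma)\xi,\rho(\gamma)v\rangle=\chi(\gamma)\langle\xi,v\rangle,
\]
so $\langle\xi,v\rangle=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_app}]
For part (i), let $\rho$ be the multiplier system of $\eta^{2r}$, which has weight $r$. By Dedekind's transformation law \cite{RG}, we have that $\rho(T)=e(r/12)$ and, for $c>0$,
\[
\rho(\gamma)=e\left(r\left(\frac{a+d}{12c}-s(d,c)-\frac14\right)\right).
\]
The pair $(r/12,1)$ is admissible because $r\neq0$, and
\[
S\left(\frac r{12},\frac r{12};c\right)=e\left(\frac r4\right)\sideset{}{^*}\sum_{d\bmod c}e\big(r\,s(d,c)\big).
\]
Part (i) now follows from Theorem \ref{thm_main}.

For part (ii), recall that $\gamma\mapsto\{\infty,\gamma\infty\}$ is a surjective homomorphism from $\G_0(N)$ to $H_1(X_0(N),\Z)$, which kills $-I$ and all parabolic elements. For $1\leq j<\ell$, we thus obtain a nontrivial character
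\[
\chi_j(\gamma):=e\big(j\kappa(\{\infty,\gamma\infty\})/\ell\big)
\]
of $\G_0(N)$. It is trivial on $-I$, on $T$, and on $U:=\sm10N1$.

We claim that $U$ and $\G_0(NM)$ generate $\G_0(N)$ for every $M$. It suffices to check this modulo $NM$, and so, by the Chinese remainder theorem, modulo each prime power $p^e$ exactly dividing $NM$. If $p\nmid N$, then $U$ and $T$ generate $\SL(\Z/p^e\Z)$. If $p\mid N$, then the upper left entry of any element of $\G_0(N)$ is a unit modulo $p^e$. The element is then congruent to a power of $U$ times an upper triangular matrix. This proves the claim.

It follows that $\chi_j$ is nontrivial on every $\G_0(NM)$. By Corollary \ref{cor_sub}, we have that $|S_{\chi_j}(0,0;c)|\leq\frac56c$ for all large $c$. If $N\mid c$, then the number of $a\in(\Z/c\Z)^\times$ with $\kappa(\{\infty,a/c\})=t$ is
\[
\frac{\varphi(c)}{\ell}+\frac1\ell\sum_{j=1}^{\ell-1}e\left(\frac{jt}\ell\right)S_{\chi_j}(0,0;c)\leq\frac{\varphi(c)}\ell+\left(1-\frac1\ell\right)\frac56\,c .
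\]
Subtracting this from $\varphi(c)$ gives part (ii).
\end{proof}

\section*{Appendix}

The following table lists the constants used in Section \ref{sec_proofs}, truncated to five decimal places.

\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{|c|c|c|}
\hline
\text{Constant} & \text{Closed form} & \text{Value}\\
\hline
N_0 & \frac{239}{200}-\log2-\frac{12}{25}\log\frac32+\frac6{25}\log\frac43 & 0.37627\\
\hline
G(\frac14) & \frac{2\pi}3-\frac{\sqrt3}2 & 1.22836\\
\hline
G(\frac12) & \frac\pi2-1 & 0.57079\\
\hline
G(\frac34) & \frac\pi3-\frac{\sqrt3}2 & 0.18117\\
\hline
L_0 & \frac\pi5+\frac25-\frac{\sqrt3}{10} & 0.85511\\
\hline
N_1 & \frac12(\frac\pi3)^3-\frac1{10}(\frac\pi3)^5-\frac1{21}(\frac\pi3)^7 & 0.38249\\
\hline
v & \sum_{j\geq1}j^{-2}\sin\frac{\pi j}{3} & 1.01494\\
\hline
N_2 & 2v+2\sqrt3-\frac{5\pi}3 & 0.25799\\
\hline
\cos\frac{\pi k}{3}\ \text{at}\ k=0.24 & \cos\frac{2\pi}{25} & 0.96858\\
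\hline
b_+(0.24) & \frac12\sec\frac{22\pi}{75} & 0.82699\\
\hline
b_-(0.24) & \frac12\sec\frac{\pi}{25} & 0.50397\\
\hline
\end{array}
\]

\end{document}
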